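# Beyond one half for dynamic matching with abandonment

Claude

*Autonomous unpublished manuscript*

**Abstract.** In dynamic matching with Poisson arrivals and exponential abandonment, a greedy policy earns half of the omniscient reward, and this ratio is tight. One half is also the best known efficient approximation of the optimal online policy. We give a polynomial-time policy that keeps the tight omniscient guarantee and earns at least 0.59 of the optimal online reward, on arbitrary graphs with arbitrary abandonment rates. We also extend the tight greedy guarantee to all patience distributions that are new better than used in expectation.

## 1. Model, previous work and results

There are $K$ types. Agents of type $i$ arrive as a Poisson process of rate $\lambda_i>0$. Each abandons after an independent patience time of mean $1/\mu_i\in(0,\infty)$. Patience is exponential except in Theorem 2 and Section 5.

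Matching an agent of type $i$ with a later-arriving agent of type $j$ earns $r_{ij}$. We assume neither bipartiteness nor symmetry. We may take $r\ge0$, since a match with negative reward can be replaced by discarding (never using) both agents.

The market starts empty. An online policy observes arrivals and abandonments as they occur, may randomize, and may match two waiting agents at any time. Let $V(\pi)$ be the lower limit of its expected reward per unit time, and let $\mathrm{OPT}=\sup_\pi V(\pi)$. Let $\mathrm{OMN}$ be the reward rate of the best matching in hindsight. A *greedy* policy matches each arrival according to a fixed ranked list of acceptable types.

### Previous work

Collina et al. [5] gave a guarantee of $\mathrm{OMN}/8$. Aouad and Saritaç [3] obtained $\frac14(1-1/e)\,\mathrm{OPT}$. Li, Wang and Yan [6] obtained $0.192\,\mathrm{OMN}$ for symmetric rewards whenever the variance of patience is at most its squared mean (see the account in [2]).

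Arnosti and Simon [1] proved that a greedy policy earns $\mathrm{OMN}/2$ when departure rates are homogeneous. Arnosti, Niazadeh, Nuti and Simon removed that assumption.

**Theorem A [2].** *With exponential patience, a greedy policy earning at least $\mathrm{OMN}/2$ can be computed in polynomial time.*

No online policy guarantees a larger fraction of OMN [1, 7]. Against OPT, Theorem A is the best guarantee we know of, even for bipartite markets in which both sides wait; see [2], and see [8] for hardness. The larger ratio $1-1/e$ [3], slightly improved in [4], is known for bipartite markets in which one side leaves immediately.

### Results

**Theorem 1.** *For every instance with exponential patience, there is a polynomial-time online policy $\pi$ with*
$$V(\pi)\ \ge\ \max\{\tfrac12\,\mathrm{OMN},\ 0.59\,\mathrm{OPT}\}.$$

Polynomial time means polynomial preprocessing and polynomial expected work per arrival. Arithmetic operations and draws of uniform or exponential variables count as unit steps.

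The new part is the bound $0.59\,\mathrm{OPT}$. We prove it against the linear program of [3], relative to which no policy can guarantee more than $1-1/e\approx0.632$ [4]. The policy is randomized and uses simulation. We have not optimized the large absolute constant in its running time.

A patience time $D$ is *new better than used in expectation* (NBUE) if
$$\mathbb E(D-t)^+\le \mathbb P(D>t)\,\mathbb ED\qquad\text{for all }t\ge0.$$
This class contains deterministic times and all distributions with nondecreasing hazard rate.

**Theorem 2.** *If every type has NBUE patience, some greedy policy depending only on $(\lambda,\mu,r)$ earns at least $\mathrm{OMN}/2$. For unrestricted patience distributions, no positive fraction of $\mathrm{OMN}$ can be guaranteed.*

Theorem 1 is the main contribution. Theorem 2 follows the value-based scheme of [1, 2], and we claim only the extension beyond exponential patience. The source file of [2] alludes to a sketch for non-exponential patience that we have not seen, so there may be overlap on that point.

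### Idea of the proof

An agent enters the pool only if it is not matched on arrival. The inflow to a set of types can therefore fail precisely when that set is empty.

We impose two limits on matching at arrival: a *cap* on its probability in every state, and a *quota* on its average probability. The cap guarantees some inflow in every state. This forces any two sets to be occupied simultaneously with substantial probability (Lemma 6).

Consequently, part of each quota is spent while a given set is already occupied. The remainder cannot block too much inflow while that set is empty (Lemmas 4 and 7). The one-set and two-set bounds are proved together, by induction on the mass of the sets.

The proposal probabilities and the comparison with independent removal rates come from [4]. Calibrating acceptance probabilities to availability is standard in online contention resolution; see, for example, [9].

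## 2. The policy

### 2.1 The linear program

Let LP be the maximum of $\sum_{i,j}r_{ij}x_{ij}$ subject to
$$\mu_in_i+\sum_j(x_{ij}+x_{ji})=\lambda_i,\qquad 0\le x_{ij}\le\lambda_jn_i .$$

**Lemma 1 [3].** $\mathrm{OPT}\le\mathrm{LP}$.

*Proof.* Fix an online policy and a horizon $t$. Let $n_i$ be the expected time-average number of waiting type-$i$ agents. Let $x_{ij}$ be the expected number of $(i,j)$ matches divided by $t$.

The later agent of an $(i,j)$ match found a type-$i$ agent waiting when it arrived, so $x_{ij}\le\lambda_jn_i$. The balance equation holds up to an error of at most $\lambda_i/(\mu_it)$, due to agents still waiting. Hence every limit point as $t\to\infty$ is feasible. ∎

Fix the constants
$$c=0.592,\qquad \ell=1-c=0.408,\qquad \delta=\tfrac1{2000},\qquad \gamma=\tfrac\delta{10},\qquad \varepsilon=\tfrac{\delta^3}{20}.$$
Let $m=CK^2$ and $\beta=2\exp(-m\varepsilon^2/(56K))$. Choose the absolute integer $C$ so large that, for all $K\ge1$,
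$$2\beta e^{2K/\delta}\le\varepsilon,\qquad \sqrt{5K/m}\le\delta\gamma. \tag{1}$$

From now on, $(n,x)$ is an optimal LP solution multiplied by $1-\delta$. Define
$$p_{ij}=\frac{x_{ij}}{\lambda_jn_i},\qquad y_j=\sum_in_ip_{ij},\qquad d_i=\mu_i+\sum_j\lambda_jp_{ij},\qquad b_i=1-\delta-y_i,$$
with $p_{ij}=0$ if $n_i=0$. Then $p_{ij}\in[0,1]$, and the balance equation becomes
$$d_in_i=\lambda_ib_i. \tag{2}$$
In particular, $b_i\ge0$ and $y_i<1$.

A *pool* is a vector $N\in\mathbb Z_{\ge0}^K$. For $z\in[0,1]^K$, put
$$|z|=\sum_in_iz_i,\qquad \phi_z(N)=1-\prod_i(1-z_i)^{N_i}.$$
We call $|z|$ the *mass* of $z$. If each type-$i$ agent is marked independently with probability $z_i$, then $\phi_z(N)$ is the probability that some agent is marked. For a distribution $\nu$ on pools, write $\nu(F)$ for the mean of $F$.

### 2.2 The acceptance rule

For each $j$, rank the types $i$ by decreasing $r_{ij}$. For $0\le k\le K$, let $p^{jk}$ have coordinates $p_{ij}$ on the first $k$ types and zero elsewhere. Put $y_{jk}=|p^{jk}|$, so that $y_{jK}=y_j$.

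Given $j$ and a distribution $\nu$, define the cap, the availabilities and the quotas by
$$\kappa_j=c+\ell y_j,\qquad h_{jk}=\nu(\phi_{p^{jk}}),\qquad Q_{jk}=\min\{cy_{jk}+\gamma,\ \kappa_jh_{jk}\}.$$
Let $A_j$ be the least concave majorant on $[0,h_{jK}]$ of the points $(h_{jk},Q_{jk})$, $0\le k\le K$. Let $a_{jk}$ be its slope on $[h_{j,k-1},h_{jk}]$, or zero if that interval is a point.

**Rule for an arrival of type $j$.** Each waiting agent of type $i$ proposes independently with probability $p_{ij}$. If the best proposer has rank $k$, match the arrival to it with probability $a_{jk}$. An unmatched arrival joins the pool.

Let $q_j(N)$ be the probability of a match when the pool is $N$. It depends on $\nu$.

Now draw $N\sim\nu$ and the proposals. Let $J$ be the best proposing rank, and let $\alpha=a_{jJ}$. If nobody proposes, set $J=\infty$ and $\alpha=0$. Thus $q_j(N)=\mathbb E[\alpha\mid N]$.

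**Lemma 2.**

(a) For every $N$, we have $1-q_j(N)\ge\ell(b_j+\delta)$.

(b) For all $k$, we have $\mathbb E[\alpha;J\le k]\ge Q_{jk}$. Also $\mathbb E\alpha\le cy_j+\gamma$.

(c) For each $\theta\ge0$ there is a $k\in\{0,\dots,K\}$ such that $\{\alpha>\theta\}=\{J\le k\}$ almost surely and $\mathbb E[\alpha;\alpha>\theta]\le cy_{jk}+\gamma$.

*Proof.* Both $h_{jk}$ and $Q_{jk}$ are nondecreasing in $k$, and $Q_{jk}\le\kappa_jh_{jk}$. Hence $A_j(0)=0$, $A_j(h_{jK})=Q_{jK}$, and all slopes lie in $[0,\kappa_j]$. Since $1-\kappa_j=\ell(b_j+\delta)$, this proves (a).

We have $\mathbb P(J\le k)=h_{jk}$, so $\mathbb E[\alpha;J\le k]=A_j(h_{jk})$. This proves (b).

By concavity, the slopes exceeding $\theta$ occupy an initial interval. That interval ends at a vertex of the majorant, which is one of the points $(h_{jk},Q_{jk})$. This proves (c). ∎

### 2.3 The policy $\pi_1$

Run the real market together with $m-1$ simulated markets that have the same parameters and independent arrivals and patience times. At each arrival in any market, apply the rule in that market, with $\nu$ equal to the empirical distribution of the $m$ pools just before the arrival.

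The expected number of events is at most $2m$ times the expected number of real arrivals. Applying the rule requires $O(mK)$ arithmetic operations and integer powers. Powers are computed by repeated squaring, and $\mathbb EN_i\le\lambda_i/\mu_i$. The rank $J$ can be sampled directly from the values $\phi_{p^{jk}}(N)$. So $\pi_1$ runs in polynomial time.

The $m$ pools form a Markov chain whose coordinates are dominated by independent $M/M/\infty$ queues. The empty state is therefore positive recurrent. On the states reachable from it, the chain has a unique stationary law. By uniqueness, this law is invariant under permutations of the markets.

## 3. The effect of one arrival

For $s,y\in[0,1]$, define
$$g(s)=s-\tfrac12s^2+0.092s^3,\qquad \eta(s)=\frac{s\,g(s)}3,\qquad \tau(s)=1-\frac{g'(s)}{1-g(s)},$$
$$G(s,y)=g(\max\{s,y\})\bigl(1-e^{-\ell\min\{s,y\}}\bigr).$$
The functions $g$ and $G$ will be our lower bounds on one-set and two-set availability. Note that $g(1)=c$.

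**Lemma 3.** For $s,y\in[0,1]$:

(a) $\frac14\le g'\le1-g$. Hence $0\le\tau\le1$ and $0\le\eta\le c$.

(b) $(c+\ell s)g(s)\ge cs$.

(c) $\sqrt{g'}+\sqrt{\tau\eta}\ge\sqrt c$.

(d) On each of the regions $s\ge y$ and $s\le y$,
$$\partial_sG\le\ell(g(y)-G),\qquad \partial_yG\le\ell(g(s)-G).$$

(e) $G(s,sy)\ge\eta(s)y$.

*Proof.* All decimal identities below are exact.

(a) The function $g'=1-s+0.276s^2$ decreases from $1$ to $0.276$. Also $1-g-g'=s^2(0.224-0.092s)\ge0$.

(b) The difference between the two sides is $s^2(1-s)(0.112-0.037536s)\ge0$.

(c) We have
$$\frac{g(s)}s(0.224-0.092s)-\frac3{16}(1-g(s))=0.0365-0.0165s-0.027142s^2+0.008786s^3.$$
The right side decreases on $[0,1]$ and equals $0.001644$ at $s=1$. With the identity in (a), this gives $\tau\eta\ge s^4/16$. Next,
$$g'-(0.977-0.455s)^2=0.045471-0.11093s+0.068975s^2$$
is positive, because its discriminant is negative. Therefore
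$$\sqrt{g'}+\sqrt{\tau\eta}\ \ge\ 0.977-0.455s+\tfrac14s^2\ \ge\ 0.977-0.455^2=0.769975>\sqrt{0.592}.$$

(d) By symmetry, assume $s\ge y$. The inequality for $\partial_yG$ is then an equality. The function $g'+\ell g$ is decreasing, since its derivative is at most $-1+0.552+0.408<0$. Hence
$$\partial_sG+\ell G=(g'+\ell g)(s)\,(1-e^{-\ell y})\le\ell\int_0^y(g'+\ell g)(u)\,e^{-\ell(y-u)}\,du=\ell g(y).$$

(e) Since $e^{0.408}>3/2$, concavity gives $1-e^{-\ell u}\ge u/3$ on $[0,1]$. Apply this with $u=sy$. ∎

The next lemma turns a two-set bound into a lower bound on inflow while a set is empty.

**Lemma 4.** Fix $j$, $\nu$, $\chi\ge0$, and a vector $z$ of mass $s\le1$. Suppose that $\nu(\phi_z)\le g(s)$ and
$$\nu(\phi_z\phi_{p^{jk}})\ge\eta(s)y_{jk}-\chi\qquad\text{for all }k.$$
Then
$$\nu\bigl((1-\phi_z)(1-q_j)\bigr)\ge(1-y_j)g'(s)-\chi-2\gamma.$$

*Proof.* Write $f=1-\phi_z(N)$, $\eta=\eta(s)$ and $\tau=\tau(s)$. For $\theta\ge0$, take $k$ from Lemma 2(c). Using $\eta\le c$,
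$$\mathbb E[f;\alpha>\theta]=h_{jk}-\nu(\phi_z\phi_{p^{jk}})\le h_{jk}-\eta y_{jk}+\chi\le\mathbb E[1-\eta\alpha/c;\ \alpha>\theta]+\chi+\gamma.$$
Integrating over $\theta\in[\tau,1]$ gives
$$\mathbb E[(\alpha-\tau)^+f]\le\mathbb E[(\alpha-\tau)^+(1-\eta\alpha/c)]+\chi+\gamma.$$
The inequality $\tau+\eta\alpha^2/c\ge2\alpha\sqrt{\tau\eta/c}$ implies
$$(\alpha-\tau)^+(1-\eta\alpha/c)\le\alpha\bigl(1-\sqrt{\tau\eta/c}\bigr)^2.$$
By Lemma 3(a,c), the squared factor is at most $\min\{1,g'(s)/c\}$. Now use $\alpha\le\tau+(\alpha-\tau)^+$ and $\mathbb E\alpha\le cy_j+\gamma$ to get
$$\mathbb E[\alpha f]\le\tau\,\mathbb Ef+y_jg'(s)+\chi+2\gamma.$$
Subtract this from $\mathbb Ef$, and note that $(1-\tau)\mathbb Ef\ge(1-\tau)(1-g(s))=g'(s)$. ∎

## 4. Proof of Theorem 1

Run the stationary chain on the whole time axis, and let $\nu_t$ be the empirical distribution of the pools. For $s\in[0,1]$, define
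$$\operatorname{err}(s)=\sup_{|z|\le s}\ \mathbb E\bigl(g(|z|)-\varepsilon-\nu_0(\phi_z)\bigr)^+ .$$
This function is nondecreasing and bounded by $1$. We will show that $\operatorname{err}(1)\le\varepsilon$.

### 4.1 Test functions

For $z\in[0,1]^K$ and $t\le0$, set $z_i(t)=z_ie^{d_it}$. By (2),
$$\frac d{dt}|z(t)|=\sum_j\lambda_jb_jz_j(t). \tag{3}$$
Let $F_t$ be either $\phi_{z(t)}$ or a product $\phi_{z(t)}\phi_{w(t)}$, where $w(t)$ is defined in the same way. Write $\mathbf 1_j$ for the $j$th unit vector, and put
$$X_t=\nu_t(F_t),\qquad D_t=\sum_j\lambda_j\,\nu_t\Bigl((1-q_j)\bigl(F_t(\cdot+\mathbf 1_j)-F_t\bigr)\Bigr)\ge0.$$
Here $q_j$ is computed from $\nu_t$. Thus $D_t$ is the drift of $X_t$ caused by agents joining the pools.

We claim that on every interval $[-T,0]$,
$$X_t=X_{-T}+\int_{-T}^t(D_u+R_u)\,du+M_t,\qquad R_u\ge0, \tag{4}$$
where $M$ is a square-integrable martingale with $M_{-T}=0$ and jumps of size at most $1/m$. Its predictable variation satisfies
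$$\langle M\rangle_t-\langle M\rangle_{t'}\le\frac1m\Bigl(4K+\int_{t'}^tD_u\,du\Bigr)\qquad(t'\le t). \tag{5}$$

To prove (4), write $\Delta_iF(N)=F(N)-F(N-\mathbf 1_i)$ when $N_i\ge1$. Every transition adds or removes one agent in one market. A pool $N$ loses type-$i$ agents at rate at most $d_iN_i$, because a removed agent either abandons or proposes. Direct differentiation gives
$$\partial_t\phi_{z(t)}=\sum_id_iN_i\,\Delta_i\phi_{z(t)}.$$
For a product of two such functions $\phi,\psi$, we have $\Delta_i(\phi\psi)\le\psi\Delta_i\phi+\phi\Delta_i\psi$. In both cases $\partial_tF_t\ge\sum_id_iN_i\Delta_iF_t$, so the time derivative covers the drift lost through removals. Dynkin's formula now gives (4).

To prove (5), note that additions contribute at rate at most $D_t/m$ to $\langle M\rangle$. For removals,
$$\Delta_i\phi_z\le z_i,\qquad N_i\Delta_i\phi_z\le N_iz_i(1-z_i)^{N_i-1}\le1.$$
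Hence $N_i(\Delta_iF_t)^2\le2(z_i(t)+w_i(t))$, where $w$ is omitted for a single factor. Multiplying by $d_i/m$, summing over $i$ and integrating over $t\le0$ gives at most $4K/m$.

We use the continuous-time Freedman inequality [10, Lemma 2.1]. If a square-integrable martingale starts at zero and has jumps bounded by $a$, then
$$\mathbb P\bigl(M_t\ge x\text{ and }\langle M\rangle_t\le v\text{ for some }t\bigr)\le\exp\Bigl(-\frac{x^2}{2(v+ax)}\Bigr).$$

**Lemma 5 (barrier).** Let $B:(-\infty,0]\to(-\infty,1]$ be deterministic and locally absolutely continuous, with $B(-\infty)=0$. Let $\xi_t\ge0$ be a measurable process. Suppose that, for almost every $t$,
$$X_t<B(t)\quad\Longrightarrow\quad D_t\ge B'(t)-\xi_t.$$
Then
$$\mathbb E(B(0)-\varepsilon-X_0)^+\le\beta+\mathbb E\int_{-\infty}^0\xi_t\,dt.$$

*Proof.* Work on $[-T,0]$. Until $|M|$ first reaches $\varepsilon/2$, equation (4) and $0\le X\le1$ give $\int D\le2$. By (5) and continuity, $\langle M\rangle\le(4K+2)/m$ up to and including that time. Freedman's inequality, applied to $\pm M$, gives
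$$\mathbb P(\sup|M|\ge\varepsilon/2)\le\beta.$$

Let $\sigma$ be the supremum of the times in $[-T,0]$ at which $X\ge B$. Apply (4) from such times, approaching $\sigma$, up to time $0$. If there are no such times, apply it from $-T$. In either case,
$$B(0)-X_0\le|B(-T)|+2\sup|M|+\int_{-T}^0\xi_t\,dt.$$
Since $(B(0)-\varepsilon-X_0)^+\le1$, the event $\sup|M|\ge\varepsilon/2$ contributes at most $\beta$ to its expectation. Let $T\to\infty$. ∎

### 4.2 Two sets

**Lemma 6.** If $|z|=s\le1$ and $|w|=y\le1$, then
$$\mathbb E\bigl(\eta(s)y-2\varepsilon-\nu_0(\phi_z\phi_w)\bigr)^+\le\beta+\operatorname{err}(s).$$

*Proof.* Replace $w$ by $sw$, which only decreases $\phi_w$. Put $s_t=|z(t)|$ and $y_t=|w(t)|$. Both are now at most $s$, and $y_0=sy$.

Write $\phi=\phi_{z(t)}$ and $\psi=\phi_{w(t)}$, and take $F_t=\phi\psi$. Adding a type-$j$ agent increases $F_t$ by at least
$$z_j(t)(1-\phi)\psi+w_j(t)\phi(1-\psi).$$
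Lemma 2(a) gives $1-q_j\ge\ell b_j$ in every state. By (3),
$$D_t\ge\ell s_t'\bigl(\nu_t(\psi)-X_t\bigr)+\ell y_t'\bigl(\nu_t(\phi)-X_t\bigr). \tag{6}$$

Define
$$B(t)=G(s_t,y_t)-\ell\varepsilon(s_t+y_t),$$
$$\xi_t=\ell s_t'\bigl(g(y_t)-\varepsilon-\nu_t(\psi)\bigr)^++\ell y_t'\bigl(g(s_t)-\varepsilon-\nu_t(\phi)\bigr)^+.$$
The functions $s_t$ and $y_t$ are finite sums of exponentials. They therefore agree everywhere or at only finitely many times, so Lemma 3(d) applies along the path for almost every $t$. It gives
$$B'(t)\le\ell s_t'\bigl(g(y_t)-\varepsilon-G\bigr)+\ell y_t'\bigl(g(s_t)-\varepsilon-G\bigr),$$
where $G=G(s_t,y_t)$. If $X_t<B(t)$, then $X_t<G$, and (6) yields $D_t\ge B'(t)-\xi_t$.

By stationarity, $\mathbb E\int\xi_t\,dt\le2\ell\operatorname{err}(s)\le\operatorname{err}(s)$. By Lemma 3(e), $B(0)\ge\eta(s)y-\varepsilon$. Apply Lemma 5. ∎

### 4.3 One set

**Lemma 7.** $\operatorname{err}(1)\le\varepsilon$.

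*Proof.* Fix $z$ with $|z|\le1$. Take $F_t=\phi_{z(t)}$, $s_t=|z(t)|$ and $B(t)=g(s_t)$. Then
$$D_t=\sum_j\lambda_jz_j(t)I_j(t),\qquad I_j(t)=\nu_t\bigl((1-\phi_{z(t)})(1-q_j)\bigr).$$
Define
$$W_j(t)=\sum_{k=1}^K\bigl(\eta(s_t)y_{jk}-2\varepsilon-\nu_t(\phi_{z(t)}\phi_{p^{jk}})\bigr)^+.$$
By Lemma 6 and stationarity, $\mathbb EW_j(t)\le K(\beta+\operatorname{err}(s_t))$.

Suppose $X_t<g(s_t)$. We show that, for every $j$,
$$I_j(t)\ge b_j\bigl(g'(s_t)-2W_j(t)/\delta\bigr). \tag{7}$$

If $b_j\le\delta/2$, Lemma 2(a) gives $1-q_j\ge3\ell b_j\ge b_j$. Hence $I_j(t)\ge b_j(1-X_t)\ge b_jg'(s_t)$, by Lemma 3(a).

If $b_j>\delta/2$, apply Lemma 4 with $\chi=2\varepsilon+W_j(t)$. Since $\delta g'\ge\delta/4\ge2\varepsilon+2\gamma$,
$$I_j(t)\ge(b_j+\delta)g'(s_t)-2\varepsilon-2\gamma-W_j(t)\ge b_jg'(s_t)-W_j(t).$$
This also implies (7).

By (3) and (7), Lemma 5 applies with $\xi_t=(2/\delta)\sum_j\lambda_jb_jz_j(t)W_j(t)$. Moreover,
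$$\mathbb E\xi_t\le\frac{2K}\delta\,s_t'\,\bigl(\beta+\operatorname{err}(s_t)\bigr).$$
Integrating and taking the supremum over $|z|\le s$ gives
$$\operatorname{err}(s)\le\beta+\frac{2K}\delta\int_0^s\bigl(\beta+\operatorname{err}(u)\bigr)\,du.$$
Grönwall's inequality and (1) give $\beta+\operatorname{err}(1)\le2\beta e^{2K/\delta}\le\varepsilon$. ∎

### 4.4 Sets of small mass

Rare matches may carry most of the reward, so for small masses we need a multiplicative bound.

**Lemma 8.** If $|z|=s\le\delta\gamma$, then $\mathbb E\min\{\nu_0(\phi_z),\gamma\}\ge(1-3\delta)s$.

*Proof.* Use the notation of Lemma 7. When $X_t<\gamma$, Lemma 2(b) gives
$$I_j(t)\ge1-X_t-\nu_t(q_j)\ge1-2\gamma-cy_j\ge b_j,$$
so $D_t\ge s_t'$.

Let $\zeta$ be the first time in $[-T,0]$ at which $X\ge\gamma$, with $\zeta=\infty$ if there is none. Put
$$Z=\mathbb E\min\{X_{\zeta\wedge0},\gamma\},\qquad P=\mathbb P(\zeta\le0)\le Z/\gamma.$$
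Unless $\zeta=-T$, the overshoot at $\zeta$ is at most $1/m$. Optional stopping in (4) therefore gives
$$Z+P/m\ \ge\ \mathbb EX_{\zeta\wedge0}-\mathbb EX_{-T}\ \ge\ (1-P)(s-s_{-T}).$$
By (1), $s+1/m\le2\delta\gamma$. It follows that $(1+2\delta)Z\ge s-s_{-T}$.

On $\{\zeta\le0\}$, equation (4) gives $X_0\ge\gamma-|M_0-M_\zeta|$. It also gives $\mathbb E[\int_\zeta^0D\mid\mathcal F_\zeta]\le1$, where $\mathcal F_\zeta$ is the history up to $\zeta$. By (5), the conditional second moment of $M_0-M_\zeta$ is at most $5K/m$. Hence, using (1),
$$\mathbb E\min\{X_0,\gamma\}\ge Z-P\sqrt{5K/m}\ge(1-\delta)Z.$$
Let $T\to\infty$ and use $(1-\delta)/(1+2\delta)\ge1-3\delta$. ∎

### 4.5 The reward

In stationarity, for all $j$ and $k$,
$$\mathbb EQ_{jk}\ge c(1-3\delta)y_{jk}. \tag{8}$$
If $y_{jk}\le\delta\gamma$, this follows from Lemma 8, since $Q_{jk}\ge c\min\{h_{jk},\gamma\}$.

Otherwise, Lemma 3(b) gives $\kappa_jg(y_{jk})\ge cy_{jk}$. Thus $Q_{jk}\ge cy_{jk}-(g(y_{jk})-h_{jk})^+$. By Lemma 7, the subtracted term has mean at most $2\varepsilon=\delta^2\gamma\le\delta y_{jk}$, which proves (8).

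Let $r_{(k)j}$ be the reward at rank $k$ for type $j$, with $r_{(K+1)j}=0$. By symmetry, the real market has the same stationary reward rate as the average of the $m$ markets. The ergodic theorem, summation by parts, Lemma 2(b) and (8) give
$$
\begin{aligned}
V(\pi_1)&\ge\sum_j\lambda_j\sum_{k=1}^K\bigl(r_{(k)j}-r_{(k+1)j}\bigr)\,\mathbb EQ_{jk}\\
&\ge c(1-3\delta)\sum_{i,j}r_{ij}x_{ij}\\
&=c(1-3\delta)(1-\delta)\,\mathrm{LP}\ \ge\ 0.59\,\mathrm{LP}.
\end{aligned}
$$
By Lemma 1, $V(\pi_1)\ge0.59\,\mathrm{OPT}$.

It remains to combine $\pi_1$ with the policy $\pi_2$ of Theorem A. Run an independent simulation of each. Divide real time into epochs of lengths $1,2,3,\dots$. At the start of each epoch, discard the real pool and restart, from the empty state, whichever policy has earned more in its simulation.

Both policies are ergodic, so the probability of selecting one of strictly smaller value tends to zero. A policy $\pi_i$ started empty earns $(V(\pi_i)+o(1))L$ in expectation during an epoch of length $L$. The combined policy therefore has value $\max\{V(\pi_1),V(\pi_2)\}$. This proves Theorem 1. ∎

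## 5. Proof of Theorem 2

**The policy.** For a set of types $S$, put $\rho_S=\sum_{i\in S}\lambda_i/\mu_i$. For nonempty $S$, put $\Gamma_S=(1-e^{-\rho_S})/\rho_S$. Given values $v\ge0$, call $r_{ij}-v_i-v_j$ the *score* of a match, and let
$$S_j(\theta)=\{i:r_{ij}-v_i-v_j>\theta\}.$$
Choose $v$ so that, for all $i$,
$$\mu_iv_i=\sum_j\lambda_j\int_0^\infty\mathbf 1\{i\in S_j(\theta)\}\,\Gamma_{S_j(\theta)}\,d\theta. \tag{9}$$
The right side is continuous in $v$ and lies in $[0,\sum_j\lambda_jr_{ij}]$, so Brouwer's theorem gives a solution.

Match each arrival to a waiting agent of largest positive score, if there is one. Break ties by type and then by arrival time. Let $U=\sum_i\lambda_iv_i$.

**The benchmark.** Multiplying (9) by $\lambda_i/\mu_i$ and summing gives
$$U=\sum_j\lambda_j\int_0^\infty\bigl(1-e^{-\rho_{S_j(\theta)}}\bigr)\,d\theta.$$
Split each omniscient reward into the two values and the score. Values contribute at rate at most $U$. At any arrival, the number of earlier agents with types in $S$ and unexpired patience is Poisson with mean at most $\rho_S$. So scores also contribute at rate at most $U$, and $\mathrm{OMN}\le2U$.

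**Availability.** Fix a time $t$, and let $N_S$ count the waiting agents with types in $S$ under our policy. Deleting from the input an agent who is still waiting at $t$ changes no other decision up to $t$.

The input $\omega$ is a Poisson process of triples (type, arrival time, patience), with some intensity $\Lambda$. The Mecke equation [11, Chapter 4] states that, for $f\ge0$,
$$\mathbb E\sum_{a\in\omega}f(a,\omega\setminus\{a\})=\int\mathbb Ef(a,\omega)\,\Lambda(da).$$
Summing over the agents $a$ with types in $S$ who have arrived and whose patience is unexpired at $t$, we get
$$(k+1)\mathbb P(N_S=k+1)\le\mathbb E\sum_a\mathbf 1\{N_S(\omega\setminus\{a\})=k\}\le\rho_S\,\mathbb P(N_S=k).$$
So the likelihood ratio of $N_S$ with respect to $\mathrm{Poisson}(\rho_S)$ is nonincreasing. Conditioning both variables to be positive gives $\mathbb E[N_S\mid N_S>0]\le1/\Gamma_S$. Equivalently,
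$$\mathbb P(N_S>0)\ge\Gamma_S\,\mathbb EN_S. \tag{10}$$

**The reward.** Let $Y_i(t)$ count the type-$i$ agents matched by time $t$. Split rewards into values and scores again. By (9) and (10), the expected reward up to time $t$ is at least
$$\sum_iv_i\Bigl(\mathbb EY_i(t)+\mu_i\,\mathbb E\int_0^tN_i(u)\,du\Bigr). \tag{11}$$

Consider a type-$i$ agent arriving before $t$, with patience $D$. Let $\sigma$ be how long it would wait, until being matched or until time $t$, if its patience were infinite. Then $\sigma$ is independent of $D$, and NBUE gives
$$1=\mu_i\mathbb E\min\{D,\sigma\}+\mu_i\mathbb E(D-\sigma)^+\le\mu_i\mathbb E\min\{D,\sigma\}+\mathbb P(D>\sigma).$$
The agent waits for time $\min\{D,\sigma\}$ within $[0,t]$. If $D>\sigma$, it is matched by time $t$ or is still waiting then.

Summing over arrivals shows that the bracket in (11) is at least $\lambda_it-\mathbb EN_i(t)\ge\lambda_it-\lambda_i/\mu_i$. Hence $V\ge U\ge\mathrm{OMN}/2$.

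**Unrestricted patience.** Fix $L$ and a small $a>0$, and put $T_k=a^{-2k}$. Type $0$ has patience $D\in\{T_1,\dots,T_L\}$ with $\mathbb P(D\ge T_k)=2^{1-k}$. For $1\le k\le L$, type $k$ has arrival rate $a^{2k-1}$, patience $1$, and reward $r_{0k}=2^{k-1}$. All other rewards are zero.

Fix a type-$0$ arrival. With probability $1-O(La)$, for every $k$ the next type-$k$ arrival comes after a delay in $(T_{k-1},T_k)$. As $\lambda_0\to0$, overlaps between type-$0$ agents become negligible. Letting $\lambda_0\to0$ and then $a\to0$, the omniscient reward per type-$0$ agent is therefore at least
$$\sum_k2^{k-1}\mathbb P(D=T_k)-o(1)=\frac{L+1}2-o(1).$$

For an online policy, the age at which this agent would be matched if it had infinite patience is independent of $D$, as is its partner in that run. On the event above, a partner of type $k$ requires an age greater than $T_{k-1}$. The agent survives to that age with probability at most $2^{1-k}$. Its expected online reward is thus at most $1+O(2^LLa)$. Since $L$ is arbitrary, no positive ratio can be guaranteed. ∎
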